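\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Arithmetic restrictions on monodromy via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Litt: on a normal variety $X$ in characteristic zero, an arithmetic or geometric monodromy representation which is trivial mod $\ell^N$ is unipotent, for some $N$ depending only on $X$ and $\ell$.

Earlier proofs diagonalize a Galois element on a ring of convergent power series. We instead sum the character of the representation over a finite Galois orbit, and show by a congruence in the integral group ring that the sum is constant.
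\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a complex variety. A representation $\pi_1(X^{\mathrm{an}})\to GL_n(\mathbb{Z})$ \emph{arises from geometry} if it is the monodromy of a locally constant subquotient of $R^if^{\mathrm{an}}_*\mathbb{Z}$, for some morphism of varieties $f:Y\to X$. (Subquotients are taken among algebraically constructible sheaves.) Litt \cite{Lit16,Lit18} discovered that such a representation cannot be $\ell$-adically very close to the trivial one unless it is unipotent, with a bound that does not involve $n$. The purpose of this paper is to give a simpler proof.

\subsection{Statement of Main Results: Monodromy}
We prove the two main theorems of \cite{Lit16} in their original generality.

\begin{theorem}[Litt]\label{geometric}
For every connected normal complex variety $X$ and every prime $\ell$, there is an integer $N=N(X,\ell)$ with the following property. If
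$$\rho:\pi_1(X^{\mathrm{an}})\to GL_n(\mathbb{Z})$$
arises from geometry and is trivial mod $\ell^N$, then $\rho$ is unipotent.
\end{theorem}

Now let $X$ be a geometrically connected variety over a field $k$. A continuous representation $\rho:\pi_1(X_{\bar k})\to GL_n(\Zl)$ is \emph{arithmetic} if, for some finite extension $k'/k$, the representation $\rho\otimes\Ql$ is a subquotient of the restriction of a finite-dimensional $\Ql$-representation of $\pi_1(X_{k'})$.

\begin{theorem}[Litt]\label{arithmetic}
For every normal, geometrically connected variety $X$ over a finitely generated field $k$ of characteristic zero, and every prime $\ell$, there is an integer $N=N(X,\ell)$ with the following property. If
$$\rho:\pi_1(X_{\bar k})\to GL_n(\Zl)$$
is arithmetic and is trivial mod $\ell^N$, then $\rho$ is unipotent.
\end{theorem}

Nothing is lost in the constants. For $\alpha\in\Zl^\times$ of infinite order, put
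$$\kappa(\alpha)=\frac1s\left(v_\ell(\alpha^s-1)+\frac1{\ell-1}+\epsilon\right).$$
For odd $\ell$, we take $s$ to be the order of $\alpha$ mod $\ell$, and $\epsilon=0$. For $\ell=2$, we take $s$ to be the order of $\alpha$ mod $4$, and $\epsilon=1$. We recover the genus zero bound of \cite[Theorem 1.1.3]{Lit16}, which is also valid in positive characteristic.

\begin{theorem}[Litt]\label{genus-zero}
Let $k$ be a field of characteristic different from $\ell$, and let $X$ be the complement in $\mathbb{P}^1_k$ of finitely many rational points. Let $q\in\Zl^\times$ be a value of the cyclotomic character of $k$, of infinite order, and let $N>\kappa(q)$ be an integer. Suppose that $\rho$ is either an arithmetic representation of $\pi_1(X_{\bar k})$, or a representation of $\pi_1(X_\Omega)$ arising from geometry (Definition \ref{l-adic-geometric}) for some algebraically closed $\Omega\supset k$. If $\rho$ is trivial mod $\ell^N$, then it is unipotent.
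\end{theorem}

After a change of coordinate, one may take $k$ to be generated by the cross-ratios of the punctures. For $k=\mathbb{Q}$, the theorem allows $N=1$ when $\ell$ is odd and $N=3$ when $\ell=2$.

\subsection{Statement of Main Results: Group Theory and Proofs}
All three theorems follow from an elementary statement about pro-$\ell$ groups.

\begin{theorem}\label{group}
Let $G$ be a pro-$\ell$ group, $S\subset G$ a subset, and $H$ the quotient of $G^{\mathrm{ab}}$ by the closed subgroup generated by the image of $S$. Let $\sigma$ be a continuous automorphism of $G$, and $\alpha\in\Zl^\times$ an element of infinite order, such that
\begin{enumerate}
\item[(a)] $\sigma(\gamma)$ is conjugate to $\gamma^{\alpha^2}$ for every $\gamma\in S$, and
\item[(b)] $\sigma$ induces multiplication by $\alpha$ on $H$.
\end{enumerate}
Put $w=1$ if $S$ is empty and $w=2$ otherwise. Let $\rho:G\to GL_n(\Zl)$ be a continuous representation whose character is fixed by $\sigma^d$ for some $d\geq1$. If $\rho$ is trivial mod $\ell^N$ for an integer $N>w\kappa(\alpha)$, then $\rho$ is unipotent.
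\end{theorem}

Here is the proof of Theorem \ref{arithmetic} in outline, when $X$ is a proper curve. Let $G$ be its geometric pro-$\ell$ fundamental group and $I\subset\Zl[[G]]$ the augmentation ideal.

\emph{Step 1 (Section \ref{preliminaries}).} By Bogomolov's theorem on homotheties, some Galois element $\sigma$ acts on $G^{\mathrm{ab}}$ by a scalar $\alpha$ of infinite order. It then acts on $I^i/I^{i+1}$ by $\alpha^i$. The character of $\rho$ has a finite orbit under $\sigma$. Let $t$ be the sum of this orbit, viewed as a $\sigma$-invariant linear form on $\Zl[[G]]$.

\emph{Step 2 (Section \ref{traces}).} For $g\in G$, the operator $(\sigma-\alpha^m)\cdots(\sigma-\alpha)$ moves $g-1$ into $I^{m+1}$, where $t$ is divisible by $\ell^{N(m+1)}$. Since $t$ is invariant, we get
$$(1-\alpha)(1-\alpha^2)\cdots(1-\alpha^m)\cdot t(g-1)\equiv0\pmod{\ell^{N(m+1)}}.$$
The product in front has valuation at most $\kappa(\alpha)m+1$. If $N>\kappa(\alpha)$, letting $m\to\infty$ gives $t(g)=t(1)$. A representation with constant character is unipotent.

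For an open curve one takes $S$ to be the set of inertia elements, and counts them twice in the filtration. Varieties of higher dimension are reduced to curves.

\subsection{Comparison to existing results}
The proof in \cite{Lit16}, and its streamlined version in \cite{Lit18}, aim to construct eigenvectors of $\sigma$. Tangential basepoints and canonical paths are used to show that $\sigma$ acts semisimply on the Mal'cev algebra of $G$. The denominators of the eigenvectors are then bounded, and the eigenvectors are shown to have dense span in a ``convergent group ring.'' Finally, a socle and lattice argument replaces $\rho$ by a representation of an arithmetic fundamental group, which is extended equivariantly to that ring.

The later treatments also construct eigenvectors. The generalization in \cite{Lit21} does so in rings of functions on balls in deformation spaces. Kadets and Litt \cite{KL22} do so for Frobenius, using a noncommutative Siegel linearization theorem and linear forms in $\ell$-adic logarithms. Their result covers curves of any genus in positive characteristic, which we do not treat. Cadoret and Moonen \cite{CM18} show that the constant in Litt's proof can be made independent of $\ell$; see Remark \ref{uniform}.

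Our argument needs no eigenvectors, no semisimplicity theorem, no convergent rings, and no extension of $\rho$ to an arithmetic fundamental group. The new point is that it suffices to study one invariant linear form, the trace, on the ordinary integral group ring.

Several ingredients are taken from the earlier work. The reduction to curves, the weight filtration, and the estimate of Lemma \ref{valuation} appear in \cite{Lit16}. So does the use of homotheties, which is credited there to Will Sawin. The finiteness of the Galois orbit of the character is observed in \cite[\S3.1]{Lit21}. We reprove these facts in the forms we need. The only deep arithmetic input is Bogomolov's theorem on abelian varieties over number fields (Theorem \ref{bogomolov}), a consequence of the open image theorem used in \cite{Lit16,Lit18}. As in those papers, the underlying idea goes back to Grothendieck's local monodromy theorem \cite[Appendix]{ST68}.

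\subsection{Notation}
Varieties are integral, separated and of finite type. We write $\bar k$ for an algebraic closure of $k$, $G_k$ for $\operatorname{Aut}(\bar k/k)$, and $\chi:G_k\to\Zl^\times$ for the cyclotomic character; $\ell$ is always invertible in $k$. For schemes, $\pi_1$ is the \'etale fundamental group, with basepoints suppressed, and \cite{SGA1} is our reference for its standard properties. A representation is \emph{unipotent} if all its composition factors over the fraction field are trivial. In characteristic zero the character determines the composition factors, so this holds exactly when the character is constant.

\subsection{Guide to reading the paper}
Section \ref{preliminaries} collects the input from geometry. Section \ref{traces} proves Theorem \ref{group} and can be read on its own. Section \ref{applications} combines the two.

\section{Preliminaries on fundamental groups}\label{preliminaries}

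\subsection{Galois orbits of characters}
Let $X$ be a geometrically connected variety over a field $k$. Conjugation in the exact sequence
$$1\to\pi_1(X_{\bar k})\to\pi_1(X)\to G_k\to1$$
makes $G_k$ act on the class functions of $\pi_1(X_{\bar k})$.

\begin{defn}
A continuous representation $\rho:\pi_1(X_{\bar k})\to GL_n(\Zl)$ is \emph{periodic} if its character has a finite $G_k$-orbit.
\end{defn}

This condition is unaffected by finite extensions of $k$, and is preserved by pullback along morphisms of geometrically connected $k$-varieties.

\begin{lemma}\label{arithmetic-periodic}
Arithmetic representations are periodic.
\end{lemma}
\begin{proof}
Let $V$ be a finite-dimensional representation of $\pi_1(X_{k'})$, with $k'/k$ finite. By the Jordan--H\"older theorem, the subquotients of $V|_{\pi_1(X_{\bar k})}$ have only finitely many different characters. The group $\pi_1(X_{k'})$ permutes the subspaces of $V$ stable under its normal subgroup $\pi_1(X_{\bar k})$. Hence $G_{k'}$ permutes these characters.
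\end{proof}

For a morphism $f$ of finite type schemes over a field, the sheaves $R^if_*\Ql$ are constructible, and their formation commutes with extension of the field \cite[Finitude, 1.1 and 1.9]{SGA45}. In particular they are lisse on a dense open set. The following definition therefore includes all lisse subquotients of $R^if_*\Zl$.

\begin{defn}\label{l-adic-geometric}
Let $Z$ be a variety over an algebraically closed field. A continuous representation $\rho:\pi_1(Z)\to GL_n(\Zl)$ \emph{arises from geometry} if there are a morphism of varieties $f:Y\to Z$, an integer $i$, and a dense open $U\subset Z$ on which $R^if_*\Ql$ is lisse, such that $(\rho\otimes\Ql)|_{\pi_1(U)}$ is a subquotient of the monodromy representation of this sheaf.
\end{defn}

\begin{lemma}\label{geometric-periodic}
Suppose that $X_{\bar k}$ is normal, and let $\Omega\supset\bar k$ be algebraically closed. If the pullback of $\rho:\pi_1(X_{\bar k})\to GL_n(\Zl)$ to $\pi_1(X_\Omega)$ arises from geometry, then $\rho$ is periodic.
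\end{lemma}
\begin{proof}
The morphism $f$ and the open set $U$ descend to a finitely generated extension $K\subset\Omega$ of $k$; we keep the same names for their models. After shrinking $U\subset X_K$, the sheaf $R^if_*\Ql$ is lisse on $U$. It shows that the pullback of $\rho$ to $\pi_1(U_{\bar K})$ is arithmetic. By Lemma \ref{arithmetic-periodic}, the character of this pullback is fixed by a subgroup $\Gamma\subset G_K$ of finite index.

The map $\pi_1(U_{\bar K})\to\pi_1(X_{\bar k})$ is surjective, by normality, and is compatible with $G_K\to G_k$. So the image of $\Gamma$ in $G_k$ fixes the character of $\rho$. This image has finite index, because $K/k$ is finitely generated.
\end{proof}

\subsection{Reduction to curves}

\begin{lemma}\label{lefschetz}
Let $X/k$ be as in Theorem \ref{arithmetic}, with $\dim X\geq1$. There are a smooth, geometrically connected curve $C/k$ and a morphism $C\to X$ for which $\pi_1(C_{\bar k})\to\pi_1(X_{\bar k})$ is surjective.
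\end{lemma}
\begin{proof}
Embed $\bar k$ in $\mathbb{C}$; surjectivity may be checked on topological fundamental groups. By normality, we may replace $X$ by a smooth dense affine open subset, and then regard it as locally closed in some $\mathbb{P}^M_k$. By the Bertini and Zariski--Lefschetz theorems \cite[Theorem 1.1]{FL81}, for all linear subspaces $L$ of codimension $\dim X-1$ in a dense Zariski open subset of the Grassmannian, $X_{\mathbb{C}}\cap L$ is a smooth connected curve whose fundamental group surjects onto that of $X_{\mathbb{C}}$. Rational points are Zariski dense in the Grassmannian, so we may choose $L$ defined over $\mathbb{Q}$.
\end{proof}

\subsection{Inertia and homotheties}\label{curves}
Let $\overline C$ be a smooth, proper, geometrically connected curve over a field $k$, with Jacobian $J$. Let $C\subset\overline C$ be the complement of finitely many rational points. Write $G$ for the maximal pro-$\ell$ quotient of $\pi_1(C_{\bar k})$. Given $\tau\in G_k$, conjugation by a lift of $\tau$ to $\pi_1(C)$ induces an automorphism $\sigma$ of $G$, well defined up to inner automorphisms. We use two standard facts.
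\begin{enumerate}
\item[(F1)] If $\gamma\in G$ lies in an inertia group at a puncture, then $\sigma(\gamma)$ is conjugate to $\gamma^{\chi(\tau)}$. Indeed, the puncture is rational, so the lift can be taken in the corresponding decomposition group, and the maximal pro-$\ell$ quotient of inertia is $\Zl(1)$.
\item[(F2)] The quotient of $G^{\mathrm{ab}}$ by the inertia groups is the maximal abelian pro-$\ell$ quotient of $\pi_1(\overline C_{\bar k})$, that is, the Tate module $T_\ell J$. On it, $\sigma$ induces the usual action of $\tau$.
\end{enumerate}

\begin{theorem}[Bogomolov \cite{Bog80}]\label{bogomolov}
Let $A$ be an abelian variety over a number field $F$. For every $\alpha\in\Zl^\times$ close enough to $1$, some element of $G_F$ acts on $T_\ell A$ as multiplication by $\alpha$.
\end{theorem}

\begin{lemma}\label{homothety}
If $k$ is finitely generated of characteristic zero, there are $\tau\in G_k$ and $\alpha\in\Zl^\times$ of infinite order such that $\tau$ acts on $T_\ell J$ by $\alpha$ and $\chi(\tau)=\alpha^2$.
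\end{lemma}
\begin{proof}
If $J=0$, this holds because $\chi$ has open image. Otherwise, extend $J$ to an abelian scheme over a smooth $\mathbb{Q}$-variety $B$ with function field $k$, and let $b\in B$ be any closed point. The group $G_k$ acts on $T_\ell J$ through its quotient $\pi_1(B)$. Under a specialization isomorphism $T_\ell J\simeq T_\ell J_b$, its image therefore contains the image of $G_{\mathbb{Q}(b)}$. Theorem \ref{bogomolov}, applied to $J_b$, now gives $\tau\in G_k$ acting by a scalar $\alpha$ of infinite order. The Weil pairing $T_\ell J\times T_\ell J\to\Zl(1)$ is nonzero and Galois-equivariant, so $\chi(\tau)=\alpha^2$.
\end{proof}

\section{Invariant traces on the group ring}\label{traces}
In this section we prove Theorem \ref{group}, whose notation we keep. Let
$$\Lambda=\Zl[[G]]=\varprojlim_U\Zl[G/U],$$
where $U$ runs over the open normal subgroups of $G$. This is a compact ring in which $G$ has dense span. Both $\sigma$ and $\rho$ extend to continuous $\Zl$-algebra homomorphisms on $\Lambda$.

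\subsection{The weight filtration}
For $g\in G$, give the factor $g-1$ weight $2$ if $g\in S$, and weight $1$ otherwise. A \emph{monomial} is an expression
$$(g_1-1)\cdots(g_j-1),\qquad j\geq0,\quad g_1,\dots,g_j\in G,$$
and its weight is the sum of the weights of its factors. Let $W_m\subset\Lambda$ be the closed $\Zl$-span of the monomials of weight at least $m$. Then
$$\Lambda=W_0\supset W_1\supset W_2\supset\cdots,\qquad W_aW_b\subset W_{a+b}.$$

\begin{lemma}\label{weights}
For all $m\geq1$, we have $(\sigma-\alpha^m)W_m\subset W_{m+1}$.
\end{lemma}
\begin{proof}
The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that $g\mapsto g-1$ is a continuous homomorphism $G\to W_1/W_2$. It kills $S$, so it factors through a continuous, hence $\Zl$-linear, homomorphism on $H$. By (b),
$$\sigma(g-1)\equiv\alpha(g-1)\pmod{W_2}\qquad(g\in G).$$

Next let $\gamma\in S$. We have $\gamma^\beta-1\equiv\beta(\gamma-1)$ mod $W_3$ for positive integers $\beta$, by the binomial theorem, and hence for all $\beta\in\Zl$, by continuity. By (a), $\sigma(\gamma-1)=h(\gamma^{\alpha^2}-1)h^{-1}$ for some $h\in G$. Since $h^{\pm1}\equiv1$ mod $W_1$, it follows that
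$$\sigma(\gamma-1)\equiv\alpha^2(\gamma-1)\pmod{W_3}\qquad(\gamma\in S).$$

Multiplying these congruences gives $\sigma(x)\equiv\alpha^ix$ mod $W_{i+1}$ for every monomial $x$ of weight $i$. If $i=m$, this says that $(\sigma-\alpha^m)x\in W_{m+1}$. If $i>m$, both $x$ and $\sigma(x)$ lie in $W_{m+1}$. We conclude by linearity and continuity.
\end{proof}

\subsection{The trace is constant}
We need one estimate.

\begin{lemma}\label{valuation}
For all $m\geq1$, we have $\sum_{i=1}^m v_\ell(1-\alpha^i)\leq\kappa(\alpha)m+1$.
\end{lemma}
\begin{proof}
Let $s$ be as in the definition of $\kappa(\alpha)$. Then $\alpha^s$ lies in $1+2\ell\Zl$, where the logarithm is an isometry, so $v_\ell(\alpha^{sj}-1)=v_\ell(\alpha^s-1)+v_\ell(j)$. With $r=\lfloor m/s\rfloor$, the indices $i$ divisible by $s$ thus contribute
$$r\,v_\ell(\alpha^s-1)+v_\ell(r!)\leq\frac ms\left(v_\ell(\alpha^s-1)+\frac1{\ell-1}\right).$$
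The other indices contribute nothing unless $\ell=s=2$. In that case there are at most $(m+1)/2$ of them, and each contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Put
$$\rho'=\bigoplus_{j=0}^{d-1}\rho\circ\sigma^j,\qquad t=\tr\rho':\Lambda\to\Zl.$$
Since $\sigma^d$ fixes the character of $\rho$, we have $t\circ\sigma=t$ on $G$, and hence on $\Lambda$.

The representation $\rho'$ is trivial mod $\ell^N$, so it sends a monomial with $j$ factors to a matrix divisible by $\ell^{Nj}$. A monomial of weight greater than $m$ has more than $m/w$ factors. Hence
\begin{equation}\label{decay}
v_\ell(t(y))\geq Nm/w\qquad\text{for all }y\in W_{m+1}.
\end{equation}

Fix $g\in G$ and put $x=g-1\in W_1$. By Lemma \ref{weights},
$$y=(\sigma-\alpha^m)\cdots(\sigma-\alpha^2)(\sigma-\alpha)x$$
lies in $W_{m+1}$. By the invariance of $t$,
$$t(y)=(1-\alpha^m)\cdots(1-\alpha^2)(1-\alpha)\,t(x).$$
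Now \eqref{decay} and Lemma \ref{valuation} give
$$v_\ell(t(x))\geq\bigl(N/w-\kappa(\alpha)\bigr)m-1$$
for every $m\geq1$. As $N>w\kappa(\alpha)$, this forces $t(x)=0$, that is, $t(g)=t(1)$. So $\rho'$ has constant character and is unipotent. The same is then true of its summand $\rho$.
\end{proof}

\section{Applications to monodromy}\label{applications}

\subsection{Normal varieties in characteristic zero}
Theorems \ref{geometric} and \ref{arithmetic} both follow from the next statement.

\begin{theorem}\label{periodic}
Let $X/k$ be as in Theorem \ref{arithmetic}. There is an integer $N=N(X,\ell)$ such that every periodic representation $\rho:\pi_1(X_{\bar k})\to GL_n(\Zl)$ which is trivial mod $\ell^N$ is unipotent.
\end{theorem}
\begin{proof}
If $\dim X=0$ there is nothing to prove. Otherwise we may replace $X$ by the curve $C$ of Lemma \ref{lefschetz}, since pullback to $C$ preserves periodicity and does not change the image of $\rho$. After a finite extension of $k$, the punctures of $C$ are rational, and we are in the setting of Section \ref{curves}.

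Choose $\tau$ and $\alpha$ as in Lemma \ref{homothety}. Let $\sigma$ be the automorphism of $G$ given by a lift of $\tau$, and let $S\subset G$ be the union of the inertia groups at the punctures. Then (F1) and (F2) give hypotheses (a) and (b) of Theorem \ref{group}. Set
$$N=\lfloor2\kappa(\alpha)\rfloor+1.$$
None of these choices involves $\rho$.

If $\rho$ is trivial mod $\ell^N$, its image is a pro-$\ell$ group, so it factors through $G$. If it is also periodic, a positive power of $\sigma$ fixes its character. Theorem \ref{group} shows that $\rho$ is unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
Combine Lemma \ref{arithmetic-periodic} and Theorem \ref{periodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Choose a model $X_0$ of $X$ over a finitely generated field $k\subset\mathbb{C}$. It is normal and geometrically connected; let $N=N(X_0,\ell)$ be as in Theorem \ref{periodic}. The profinite completion of $\pi_1(X^{\mathrm{an}})$ is $\pi_1(X)=\pi_1(X_{0,\bar k})$. So $\rho$ extends to a continuous representation $\hat\rho:\pi_1(X_{0,\bar k})\to GL_n(\Zl)$, again trivial mod $\ell^N$.

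On a small enough dense Zariski open $U\subset X$, the sheaf $R^if_*\Ql$ is lisse and $\rho|_{\pi_1(U^{\mathrm{an}})}$ is a subquotient of the monodromy of the local system $R^if^{\mathrm{an}}_*\mathbb{Z}$. Artin's comparison theorem \cite[XVI, 4.1]{SGA4} identifies $(R^if^{\mathrm{an}}_*\mathbb{Z})\otimes\Ql$ with the analytification of $R^if_*\Ql$. Subspaces stable under $\pi_1(U^{\mathrm{an}})$ are stable under $\pi_1(U)$, by density. Thus $\hat\rho$ arises from geometry in the sense of Definition \ref{l-adic-geometric}. It is periodic by Lemma \ref{geometric-periodic}, and unipotent by Theorem \ref{periodic}. Hence $\rho$ has constant character and is unipotent.
\end{proof}

\subsection{Explicit bounds}

\begin{proof}[Proof of Theorem \ref{genus-zero}]
We use the notation of Section \ref{curves} with $C=X$. The pro-$\ell$ fundamental group of a smooth curve is unchanged by an extension of algebraically closed ground fields \cite[XIII]{SGA1}, so in both cases $\rho$ factors through $G$. It is periodic by Lemma \ref{arithmetic-periodic} or Lemma \ref{geometric-periodic}.

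Choose $\tau\in G_k$ with $\chi(\tau)=q$. Since $J=0$, the inertia groups generate $G^{\mathrm{ab}}$ by (F2), and so $\sigma$ acts on $G^{\mathrm{ab}}$ by $q$ by (F1). Apply Theorem \ref{group} with $S=\emptyset$ and $\alpha=q$.
\end{proof}

\begin{remark}\label{uniform}
The argument also recovers the fact that one may take $N(X,\ell)=1$ for large $\ell$ \cite{CM18,Lit21}. By a theorem of Serre (see \cite{Win02}), in Theorem \ref{bogomolov} there is an integer $e\geq1$, independent of $\ell$, such that every $e$-th power in $\Zl^\times$ occurs as $\alpha$. So for large $\ell$ we may take $\alpha$ in Lemma \ref{homothety} to be the $e$-th power of a topological generator of $\Zl^\times$. (If $J=0$ we take $e=1$, as $\chi$ is surjective for large $\ell$.) For odd $\ell>e$, we then have $s\geq(\ell-1)/e$ and $v_\ell(\alpha^s-1)=1$. Thus $2\kappa(\alpha)\leq2e\ell/(\ell-1)^2$, which is less than $1$ for large $\ell$.
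\end{remark}

\end{document}
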